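\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsrefs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\mathrm{tr}}

\let\mod=\undefined
\let\Im=\undefined
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Irreducibility of Birkhoff varieties]{Irreducibility of Birkhoff varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


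\begin{abstract}
Birkhoff varieties parameterize the homomorphisms between $K[X]/(X^m)$-modules of prescribed dimensions. We give a short proof of Bobi\'nski's theorem that each of them is irreducible and contains a dense orbit. The proof is an induction in which $m$ is allowed to vary, and it needs little more than the Jordan normal form.
\end{abstract}

\maketitle


\section{Introduction and main result}


\subsection{Introduction}
Birkhoff~\cite{Birkhoff} asked in how many ways a subgroup can sit inside a finite abelian $p$-group. The linear version of his question concerns a nilpotent operator together with an invariant subspace, that is, a module over $\Lambda = K[X]/(X^m)$ together with a submodule. Ringel and Schmidmeier~\cite{Ringel} classified such pairs for $m \leq 6$. From $m = 7$ on the problem is wild.

The generic picture is much simpler. Bobi\'nski~\cite{Bobinski} proved that the variety of all homomorphisms between $\Lambda$-modules of two given dimensions is irreducible and has a dense orbit. His proof, the only one known to us, stratifies the variety by pairs of Jordan types and finds the general module in every stratum. It then constructs degenerations between strata, determines the possible indecomposable components, examines their pairwise direct sums case by case, and concludes with the decomposition theory of Crawley-Boevey and Schr\"oer~\cite{CBSch}.

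In this note we replace these steps by an induction that lowers either one of the dimensions or the exponent $m$. If the source or the target of a homomorphism has a free summand, then removing this summand only discards some free parameters, and a dimension drops. If neither has one, then the homomorphism is a point of the variety for $m - 1$. That variety is irreducible by induction, so it suffices to deform its \emph{general} point, and a perturbation of rank one does this.

\subsection{Main result}
Let $K$ be an algebraically closed field of any characteristic. Given integers $m \geq 1$ and $d_0, d_1 \geq 0$, the \emph{Birkhoff variety} $\cX_m (d_0, d_1)$ is the set of triples $M = (M_0, M_1, h)$ of matrices over $K$, of sizes $d_0 \times d_0$, $d_1 \times d_1$ and $d_0 \times d_1$, which satisfy
\[
M_0^m = 0, \qquad M_1^m = 0, \qquad M_0 h = h M_1.
\]
Change of bases defines an action of $G := \GL_{d_0} (K) \times \GL_{d_1} (K)$, namely $(g_0, g_1) \cdot M := (g_0 M_0 g_0^{-1}, g_1 M_1 g_1^{-1}, g_0 h g_1^{-1})$. We prove the following form of~\cite{Bobinski}*{Theorem~1.1}, which includes the accompanying statement on orbits.

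\begin{Thm}[Bobi\'nski] \label{thm main}
For every $m \geq 1$ and $d_0, d_1 \geq 0$, the variety $\cX_m (d_0, d_1)$ is irreducible and contains a dense $G$-orbit.
\end{Thm}

A point of the dense orbit is written down in Subsection~\ref{sub general}. The description of the general module for \emph{every} pair of Jordan types, which is an intermediate result of~\cite{Bobinski}, is neither used nor reproved.

The theorem belongs to the study of \emph{geometrically irreducible} algebras begun by Bobi\'nski and Schr\"oer~\cites{BobinskiSchroerI, BobinskiSchroerII}. These are the algebras $A$ for which all connected components of the module varieties $\mod (A, d)$ are irreducible. As in~\cite{Bobinski}, we obtain the following consequence.

\begin{Cor} \label{cor main}
For $\Lambda = K[X]/(X^m)$ with $m \geq 1$, the algebra $A = \left[ \begin{smallmatrix} \Lambda & \Lambda \\ 0 & \Lambda \end{smallmatrix} \right]$ is geometrically irreducible, and every component of $\mod (A, d)$ contains a dense $\GL_d (K)$-orbit.
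\end{Cor}

Bobi\'nski and Zwara~\cite{BobinskiZwara} have since completed the classification of the geometrically irreducible algebras with two simple modules. Their argument takes the irreducibility of $\cX_m (d_0, d_1)$ from~\cite{Bobinski} as an input, so the proof below shortens that classification as well.

\subsection{Notation}
We write $\Lambda_p := K[X]/(X^p)$ for $0 \leq p \leq m$, so $\Lambda_m = \Lambda$ and $\Lambda_0 = 0$. The nilpotent Jordan block of size $p$, with ones \emph{above} the diagonal, is denoted by $J_p$. Matrices without rows or columns are allowed. In a block diagonal matrix such as $\diag (J_p, 0)$, the zero block has whatever size is required, possibly $0$.

\subsection{Acknowledgments}
The theorem and the module with dense orbit are due to Bobi\'nski~\cite{Bobinski}, who credits unpublished work of Hille and Vossieck for the dense orbits in the individual strata. The case $d_1 = 0$ is classical~\cite{Gerstenhaber}. Our ingredients are standard ones. Lemma~\ref{lem free} is an explicit instance of the vector bundle argument for $\Hom$-spaces of constant dimension, which also appears in~\cite{Bobinski}*{Lemma~3.4}. Lemma~\ref{lem rank one} is the usual way of lengthening a Jordan chain by an extension. Proving that an irreducible open set is dense by moving along lines is familiar from the commuting variety~\cite{MotzkinTaussky}. The contribution of this note is the induction on $m$ that combines them. No result of the cited papers is used in the proofs.


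\section{Preliminary observations}


\subsection{Modules and duality} \label{sub duality}
We identify a $(d \times d)$-matrix $T$ satisfying $T^m = 0$ with the $\Lambda$-module $K^d$ on which $X$ acts as $T$. The equation $M_0 h = h M_1$ then says that $h \in \Hom_\Lambda (M_1, M_0)$. Recall that $\Lambda$ is injective as a module over itself.

The map $(M_0, M_1, h) \mapsto (M_1^{\tr}, M_0^{\tr}, h^{\tr})$ is an isomorphism from $\cX_m (d_0, d_1)$ to $\cX_m (d_1, d_0)$ which sends orbits to orbits. We refer to it as \emph{duality}.

\subsection{A covering of the variety}
Let $m \geq 2$. For $i = 0, 1$ put
\[
\cU_i := \{ M \in \cX_m (d_0, d_1) \mid M_i^{m - 1} \neq 0 \}.
\]
This is the open set on which $M_i$ has a Jordan block of size $m$, and it is empty if $d_i < m$. Duality interchanges the roles of $\cU_0$ and $\cU_1$. By definition,
\begin{equation} \label{eq cover}
\cX_m (d_0, d_1) = \cU_0 \cup \cU_1 \cup \cX_{m - 1} (d_0, d_1).
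\end{equation}

\subsection{Perturbations of rank one}
The next lemma raises the nilpotency index of a matrix by one, without changing the matrix on a given invariant subspace.

\begin{Lem} \label{lem rank one}
Let $m = a + b$ with $a, b \geq 1$. Let $T$ be a $(d \times d)$-matrix with $T^{m - 1} = 0$, and let $U \subseteq K^d$ be a $T$-invariant subspace such that
\[
T^{a - 1} U \neq 0 \qquad \text{and} \qquad \Im T^{b - 1} \not\subseteq U.
\]
Then there is a matrix $E$ such that $E U = 0$ and, for all $t \in K \setminus \{ 0 \}$,
\[
(T + t E)^m = 0 \qquad \text{and} \qquad (T + t E)^{m - 1} \neq 0.
\]
\end{Lem}

\begin{proof}
Choose $v \in U$ with $T^{a - 1} v \neq 0$, and a row vector $\xi$ with $\xi U = 0$ and $\xi T^{b - 1} \neq 0$. After multiplying $v$ and $\xi$ by suitable powers of $T$, we may also assume that $T^a v = 0$ and $\xi T^b = 0$. Put $E := v \xi$, so that $E U = 0$. Since $T^i v \in U$, we have $E T^i E = 0$ for all $i \geq 0$. Hence
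\[
(T + t E)^n = T^n + t \sum_{i + j = n - 1} (T^i v) (\xi T^j) \qquad (n \geq 1).
\]
The summand indexed by $(i, j)$ is nonzero exactly when $i \leq a - 1$ and $j \leq b - 1$. There is no such summand for $n = m$, and there is exactly one for $n = m - 1$.
\end{proof}


\section{Proof of Theorem~\ref{thm main}}


\subsection{Triples with a free summand}
We begin with the step of the induction that lowers a dimension.

\begin{Lem} \label{lem free}
Let $d_0 \geq m \geq 2$. If $\cX_m (d_0 - m, d_1)$ is irreducible, then so is $\cU_0$.
\end{Lem}

\begin{proof}
By the Jordan normal form, the points of $\cU_0$ are the $G$-translates of those points of $\cX_m (d_0, d_1)$ which have the shape
\[
\left(
\begin{bmatrix} J_m & 0 \\ 0 & N_0 \end{bmatrix}, \; N_1, \;
\begin{bmatrix} f \\ h' \end{bmatrix}
\right).
\]
A triple of this shape lies in $\cX_m (d_0, d_1)$ if and only if $(N_0, N_1, h') \in \cX_m (d_0 - m, d_1)$ and $J_m f = f N_1$. In terms of the rows $f_1, \ldots, f_m$ of $f$, the last equation reads
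\[
f_{i + 1} = f_i N_1 \quad (1 \leq i < m), \qquad f_m N_1 = 0.
\]
Since $N_1^m = 0$, its solutions are given by $f_i = f_1 N_1^{i - 1}$ with $f_1$ arbitrary. Thus $\cU_0$ is the image under a morphism of the irreducible variety $G \times \cX_m (d_0 - m, d_1) \times K^{d_1}$.
\end{proof}

\subsection{Triples without free summands}
Next comes the step that lowers $m$.

\begin{Lem} \label{lem nonfree}
Let $d_0 \geq m \geq 2$ and $d_0 \geq d_1$. If $\cX_{m - 1} (d_0, d_1)$ is irreducible, then it is contained in $\ov{\cU_0}$.
\end{Lem}

\begin{proof}
It suffices to find a nonempty open subset $\cV$ of $\cX_{m - 1} (d_0, d_1)$ with $\cV \subseteq \ov{\cU_0}$. We do this by constructing, for each $M \in \cV$, a line $t \mapsto M (t)$ with $M (0) = M$ and $M (t) \in \cU_0$ for all $t \neq 0$.

(1)~Suppose that $0 < d_1 < d_0$. Put $a := \min \{ d_1, m - 1 \}$ and $b := m - a$. Then $1 \leq a, b \leq m - 1$ and $a \leq d_1$. Moreover $b \leq d_0 - d_1$, because $b = m - d_1$ or $b = 1$. Define $\cV$ by the open conditions
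\[
M_0^{a - 1} h \neq 0 \qquad \text{and} \qquad \rk \begin{bmatrix} h & M_0^{b - 1} \end{bmatrix} > d_1.
\]
This set contains the triple given by
\[
M_1 = \diag (J_a, 0), \qquad M_0 = \diag (M_1, J_b, 0), \qquad h = \begin{bmatrix} \Id \\ 0 \end{bmatrix}.
\]
For any $M \in \cV$, Lemma~\ref{lem rank one} applies to $T = M_0$ and $U = \Im h$. The resulting matrix $E$ satisfies $E h = 0$, hence $(M_0 + t E) h = h M_1$. So we may take $M (t) := (M_0 + t E, M_1, h)$.

(2)~Suppose that $d_1 = 0$ or $d_1 = d_0$. Define $\cV$ by the open conditions $M_0^{m - 2} \neq 0$ and $\rk h = d_1$. To see that $\cV$ is nonempty, take $M_0 = \diag (J_{m - 1}, 0)$ and, if $d_1 = d_0$, also $M_1 = M_0$ and $h = \Id$. For any $M \in \cV$, the matrix $M_0$ has a Jordan block of size $m - 1$. The corresponding invariant subspace $U$ is proper, as $d_0 \geq m$. Thus Lemma~\ref{lem rank one} applies to $T = M_0$ and $U$, with $a = m - 1$ and $b = 1$. We take
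\[
M (t) :=
\begin{cases}
(M_0 + t E, \, M_1, \, h) & \text{if $d_1 = 0$}, \\
(M_0 + t E, \, h^{-1} (M_0 + t E) h, \, h) & \text{if $d_1 = d_0$}.
\end{cases}
\]
This completes the proof.
\end{proof}

\subsection{The general triple} \label{sub general}
This subsection is needed only for the dense orbit. Assume $d_0 \geq d_1$ and write
\[
d_1 = k m + s, \qquad d_0 = (k + l) m + r, \qquad 0 \leq r, s < m.
\]
Then $l \geq 0$, and $r \geq s$ if $l = 0$. Put
\[
T_1 := \Lambda^k \oplus \Lambda_s, \qquad T_0 := \Lambda^k \oplus \Lambda^l \oplus \Lambda_r, \qquad \theta := \Id_{\Lambda^k} \oplus \, \iota \colon T_1 \to T_0,
\]
where the homomorphism $\iota \colon \Lambda_s \to \Lambda^l \oplus \Lambda_r$ is given by
\[
\iota (1) := (X^{m - s}, \ldots, X^{m - s}, X^c), \qquad c := \max \{ r - s, 0 \}.
\]
The first component of $\iota$ is injective if $l > 0$, and the last one is injective if $l = 0$. Hence $\theta$ is injective. After choosing bases, we view $(T_0, T_1, \theta)$ as a point of $\cX_m (d_0, d_1)$.

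\begin{Lem} \label{lem orbit}
The set
\[
\cS := \{ M \in \cX_m (d_0, d_1) \mid M_0 \cong T_0 \text{ and } M_1 \cong T_1 \}
\]
is open in $\cX_m (d_0, d_1)$, and the orbit of $(T_0, T_1, \theta)$ is dense in $\cS$.
\end{Lem}

\begin{proof}
We have $M_i \cong T_i$ if and only if $M_i$ has at least $\lfloor d_i / m \rfloor$ Jordan blocks of size $m$ and at most $\lceil d_i / m \rceil$ Jordan blocks in total. These are the open conditions $\rk M_i^{m - 1} \geq \lfloor d_i / m \rfloor$ and $\rk M_i \geq d_i - \lceil d_i / m \rceil$. So $\cS$ is open.

We claim that every homomorphism $T_1 \to T_0$ factors through $\theta$. It is enough to consider homomorphisms from $T_1$ to $\Lambda$ and to $\Lambda_r$. Those to $\Lambda$ factor through $\theta$, because $\theta$ is a monomorphism and $\Lambda$ is an injective module. Now let $f = (f', f'') \colon \Lambda^k \oplus \Lambda_s \to \Lambda_r$. The element $f'' (1)$ is killed by $X^s$, so it equals $\lambda X^c$ for some $\lambda \in \Lambda$. Then $f$ is the composite of $\theta$ with the map $T_0 \to \Lambda_r$, $(x, y, z) \mapsto f' (x) + \lambda z$.

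By the claim, the linear map
\[
\End_\Lambda (T_0) \to \Hom_\Lambda (T_1, T_0), \qquad g \mapsto g \theta,
\]
is surjective. It therefore sends the dense subset $\Aut_\Lambda (T_0)$ to a dense subset. For $g \in \Aut_\Lambda (T_0)$ we have $(g, \Id) \cdot (T_0, T_1, \theta) = (T_0, T_1, g \theta)$. Hence the closure of the orbit contains $(T_0, T_1, f)$ for all $f \in \Hom_\Lambda (T_1, T_0)$. Being $G$-stable, it contains $\cS$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm main}}
We prove irreducibility by induction on $m + d_0 + d_1$. The variety $\cX_1 (d_0, d_1)$ is an affine space, so let $m \geq 2$. By duality we may assume $d_0 \geq d_1$. If $d_0 < m$, then $\cX_m (d_0, d_1) = \cX_{m - 1} (d_0, d_1)$ and the induction hypothesis applies.

Let $d_0 \geq m$. By Lemma~\ref{lem free} and induction, $\cU_0$ is irreducible. By Lemma~\ref{lem nonfree} and induction, $\cX_{m - 1} (d_0, d_1) \subseteq \ov{\cU_0}$. If $d_1 < m$, then $\cU_1$ is empty. If $d_1 \geq m$, then $\cU_1$ is irreducible by the dual of Lemma~\ref{lem free} and induction. Its open subset $\cU_0 \cap \cU_1$ contains $(\diag (J_m, 0), \diag (J_m, 0), 0)$, and so is dense in $\cU_1$. In both cases $\cU_1 \subseteq \ov{\cU_0}$. Now~\eqref{eq cover} gives $\cX_m (d_0, d_1) = \ov{\cU_0}$, which is irreducible.

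For the dense orbit we may again assume $d_0 \geq d_1$. The nonempty open set $\cS$ of Lemma~\ref{lem orbit} is dense in the irreducible variety $\cX_m (d_0, d_1)$, hence so is the orbit of $(T_0, T_1, \theta)$. \qed

\subsection{Proof of Corollary~\ref{cor main}}
Let $e := \left[ \begin{smallmatrix} 1 & 0 \\ 0 & 0 \end{smallmatrix} \right] \in A$. For $d_0 + d_1 = d$, let $\cC_{d_0, d_1}$ be the subset of $\mod (A, d)$ on which $e$ acts with rank $d_0$. It is closed, being given by $\rk e \leq d_0$ and $\rk (1 - e) \leq d_1$, and these finitely many sets partition $\mod (A, d)$. A triple $M \in \cX_m (d_0, d_1)$ defines a point of $\cC_{d_0, d_1}$ by
\[
\begin{bmatrix} \lambda_0 & \mu \\ 0 & \lambda_1 \end{bmatrix} \mapsto
\begin{bmatrix} \lambda_0 (M_0) & \mu (M_0) h \\ 0 & \lambda_1 (M_1) \end{bmatrix}.
\]
Every point of $\cC_{d_0, d_1}$ takes this form in a basis adapted to $K^d = e K^d \oplus (1 - e) K^d$. We obtain a surjective morphism $\GL_d (K) \times \cX_m (d_0, d_1) \to \cC_{d_0, d_1}$, which maps the product of $\GL_d (K)$ with a $G$-orbit onto a single $\GL_d (K)$-orbit. By Theorem~\ref{thm main}, each $\cC_{d_0, d_1}$ is irreducible and has a dense orbit. In particular, these sets are the connected components of $\mod (A, d)$. \qed

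\end{document}
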